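\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

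\begin{document}

\title[Polygon matroids and modular surfaces over $\ZZ$]{Polygon matroids and elliptic modular surfaces over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"uhne and Roulleau attached a matroid $M_n$ to the regular $n$-gon and showed that, for $n\geq7$ and in characteristic $0$, its realization space is birational to the elliptic modular surface $\Xi_1(n)$. We prove that for every $n\geq4$ this space is isomorphic, as a scheme over $\ZZ$, to an explicit open subset of the universal Weierstrass curve with a point of order $n$. It is regular, its fibers are geometrically integral, and it is smooth over $\ZZ$ unless $n$ is a prime $\geq11$. The associated line operator is the multiplication by $-2$ in every characteristic.

When $\ZZ/n\ZZ$ is replaced by a finite abelian group of order at least $4$, the isomorphism holds if and only if the exponent of the group is not $3$.
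\end{abstract}

\maketitle

\section{Introduction}

The sides and the axes of symmetry of a regular $n$-gon can be labeled by $\ZZ/n\ZZ$ so that two sides $i\neq j$ meet on the axis $r$ exactly when $i+j+r=0$. Keeping these incidences and forgetting that the axes are concurrent, one gets a rank $3$ matroid $M_n$, introduced by K\"uhne and Roulleau in \cite{KR}. Its realizations are labeled arrangements $\cC_0\cup\cC_1$ of $n+n$ lines. Up to projective transformations, they are parametrized by an affine scheme $\cR_n$ over $\ZZ$.

These arrangements come with an operator. For an arrangement $\cC$ of $n$ lines, let $\Lambda(\cC)$ consist of the lines containing exactly $k$ double points of $\cC$ if $n=2k+1$, and exactly $k-1$ or $k$ double points if $n=2k$. The main result of \cite{KR} (Theorems 1 and 2 there) concerns $n\geq7$ and an algebraically closed field of characteristic $0$. It states that $\cR_n$ is irreducible and birational to Shioda's elliptic modular surface $\Xi_1(n)$ over $X_1(n)$ \cite{Shioda}, and that $\Lambda$ corresponds to the multiplication by $-2$. The authors expect the same in characteristic prime to $n$. They study $n=5,6$ by explicit computations, and $n=7,8$ further in \cite{KR2}.

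In this paper we determine the scheme $\cR_n$ itself, with no prime inverted. We first state what this gives for its geometry.

\begin{thm}\label{thm:A}
Let $n\geq4$. The scheme $\cR_n$ is regular and flat over $\ZZ$. For every field $\kk$, the scheme $\cR_{n/\kk}$ is a geometrically integral surface. This surface is smooth, except when $n$ is a prime $\geq11$ and $\kk$ has characteristic $n$. In that case its singular locus is the curve formed by the realizations dual to points on a cuspidal cubic.
\end{thm}

We now give the modular description. A \emph{Weierstrass curve} $E$ over a ring $A$ is a flat, proper, finitely presented family of geometrically integral curves of arithmetic genus one, with a section $O$ of its smooth locus $E^{\sm}$. Its fibers may be smooth, nodal or cuspidal, and $E^{\sm}$ is a group scheme. For $n\geq4$, the pairs $(E,t)$, where $t\in E^{\sm}(A)$ satisfies $nt=O$ and has order $n$ in every fiber, are parametrized by a curve $\cY_n$ over $\ZZ$ (see Subsection \ref{sub:fibers}). Consider the open subscheme
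\[
\cU_n=\{(E,t,x)\ :\ x\in E^{\sm},\ 2x\notin\langle t\rangle\}
\]
of the universal curve over $\cY_n$. Here and below, conditions such as $2x\notin\langle t\rangle$ are imposed in every geometric fiber. Given $(E,t,x)$, embed $E$ in the plane by the divisor $2(O)+(-x)$, and let $\Phi(E,t,x)$ be the line arrangement dual to
\[
(it)_{i\in\ZZ/n\ZZ}\ \cup\ (rt-x)_{r\in\ZZ/n\ZZ}.
\]
For $n\geq 5$, let $\Lambda^{\lab}$ be the labeled form of $\Lambda$: its $r$-th line passes through the intersection points of the lines $i\neq j$ with $i+j+r=0$. Theorem \ref{thm:A} will follow from our main result:

\begin{thm}\label{thm:B}
For every $n\geq4$, the map $\Phi:\cU_n\to\cR_n$ is an isomorphism of schemes over $\ZZ$. Moreover, writing $\Phi(E,t,x)=\cC_0\cup\cC_1$, the following holds.
\begin{enumerate}[a)]
\item For $n\geq5$, the arrangement $\cC_2=\Lambda^{\lab}(\cC_1)$ is always defined. The union $\cC_1\cup\cC_2$ realizes $M_n$ if and only if $4x\notin\langle t\rangle$, and then it equals $\Phi(E,t,-2x)$.
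\item For $n\geq7$ and every field $\kk$, one has $\Lambda(\cC_0)=\cC_1$ and $\Lambda(\cC_1)=\cC_2$ on a dense open subset of $\cR_{n/\kk}$. Thus $\Lambda$ acts as the degree $4$ rational map $[-2]$ in every characteristic.
\end{enumerate}
\end{thm}

The bound $n\geq4$ is optimal: a realization of $M_3$ is dual to a triangle with a point on each side, so $\cR_{3/\kk}$ is a curve. Over $\CC$, the theorem identifies $\cR_n$ with the complement in $\Xi_1(n)$ of the reducible fibers, the nodes of the other fibers, and the curve $2x\in\langle t\rangle$ (Remark \ref{rem:complex}). The degree $9$ map $\psi$ of \cite[Theorem 2]{KR} is $\Phi\circ[3]$ (Remark \ref{rem:psi}). Hence both theorems of \cite{KR} hold in all characteristics, including $2$, $3$ and the divisors of $n$.

One can replace $\ZZ/n\ZZ$ by any finite abelian group $G$, and $t$ by an embedding of $G$ in $E^{\sm}$. This gives a matroid $M_G$ and a map $\Phi:\cU_G\to\cR_G$, and brings in the other elliptic modular surfaces with a torsion structure, such as those of full level $N$.

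\begin{thm}\label{thm:C}
Let $G$ be a finite abelian group of order at least $4$. The map $\Phi:\cU_G\to\cR_G$ is an isomorphism over $\ZZ$ if and only if $3G\neq0$. If $3G=0$, it is bijective on $A$-points whenever $A$ is reduced or $3$ is invertible in $A$, but it is not surjective for $A=\overline{\FF}_3[\e]/(\e^3)$.
\end{thm}

The main task is to put a realization over an arbitrary ring on a cubic. Repeated use of Chasles's theorem is a known method for such questions, see \cite{Yuz,GT,KR,Baker}. We combine it with a version of Segre's lemma of tangents \cite{Segre}, which prescribes the differential of the cubic at $n$ of the points before the cubic is known to exist. A progression of four indices then suffices to start the argument, and all $n\geq4$ are treated at once.

The paper is organized as follows. Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:modular} we construct the cubic and prove Theorems \ref{thm:B} and \ref{thm:A}. Theorem \ref{thm:C} is proved in Section \ref{sec:noncyclic} for $3G\neq0$, and in Section \ref{sec:three} for $3G=0$.

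Finally, we mention the parallel results for the matroid on $\ZZ/n\ZZ$ whose non-bases are the triples with sum zero. For $n\geq10$, its realization space is an open subset of the curve $X_1(n)$. This is due to Borisov and Roulleau \cite{BR} over $\CC$, and to Baker \cite{Baker} over $\ZZ[1/n]$. Baker's proof, which applies Chasles's theorem over Artinian rings and then recovers the group law, is the closest precedent for our scheme-theoretic arguments. In his setting, cuspidal curves are excluded by inverting $n$.

\section{Preliminaries on matroids, operators and cubic curves}\label{sec:prelim}

By duality, we work with points instead of lines from now on. Rings are commutative, and $G$ is an abelian group of finite order $n\geq4$.

\subsection{The matroid $M_G$ and its realization space}

A \emph{realization} of $M_G$ over a ring $A$ is a family of vectors $(p_i)_{i\in G}\cup(q_r)_{r\in G}$ in $A^3$ such that
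\[
\det(p_i,p_j,q_r)=0\quad\text{for } i\neq j,\ i+j+r=0,
\]
and such that the determinant of every other triple of members is a unit. We consider realizations up to $\GL_3(A)$ and up to multiplication of each vector by a unit. One can send four of the $p_i$ to the standard projective frame, and then scale a suitable coordinate of each remaining vector to $1$. The classes of realizations are therefore the $A$-points of an affine scheme $\cR_G$ of finite type over $\ZZ$. For $G=\ZZ/n\ZZ$, this is $\cR_n$.

For all $i,j\in G$, equal or not, we write $q_{ij}=q_{-i-j}$. We define linear forms
\[
L_{ij}=\det(p_i,p_j,\cdot)\quad(i\neq j),\qquad L_{ii}=\det(p_i,q_{ii},\cdot),
\]
and use the same symbols for the corresponding lines. The lines $L_{ij}$ with $i\neq j$ are the \emph{chords}. We will constantly use the following fact: \emph{for all $i,j$, the form $L_{ij}$ vanishes at $p_i,p_j,q_{ij}$, and takes unit values at all other vectors of the realization.}

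\subsection{The operators}

Let $G=\ZZ/n\ZZ$ and let $\cP=(p_i)_{i\in G}$ be points, no three of them collinear. The dual $\Psi$ of $\Lambda$ sends $\cP$ to the set of points lying on exactly $k$ chords if $n=2k+1$, and on exactly $k-1$ or $k$ chords if $n=2k$. For $n\geq5$ and each $r$, there are at least two chords with $i+j+r=0$. If these chords are concurrent for each $r$, their common points form the labeled arrangement $\Psi^{\lab}(\cP)$. This operator is dual to $\Lambda^{\lab}$.

\subsection{Weierstrass curves}

We use the following standard facts on a Weierstrass curve $E$ over $A$; see \cite{Deligne}, \cite[II.2]{DR} and \cite[Chapters III, IV]{Silverman}.

Locally on the base, $E$ has a Weierstrass equation. The map $P\mapsto\cO((P)-(O))$ identifies $E^{\sm}$ with $\mathrm{Pic}^0_{E/A}$, and translations extend to automorphisms of $E$. The smooth locus of a nodal, respectively cuspidal, geometric fiber is $\GG_m$, respectively $\GG_a$. A line bundle of degree $3$ embeds $E$, locally on the base, as a plane cubic. For $x\in E^{\sm}(A)$, let $\iota_x$ be the embedding given by $2(O)+(-x)$. For sections $a,b,c$ of $E^{\sm}$ one has, in this embedding,
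\begin{equation}\label{eq:line}
(a)+(b)+(c)\text{ is cut out by a line}\iff a+b+c+x=O.
\end{equation}

Suppose that $E$ is given by $v^2=u^3+a_4u+a_6$. In its formal group law for the parameter $z=-u/v$, the terms of degree $d$ have coefficients of weight $d-1$ in $a_4,a_6$, where $a_i$ has weight $i$. If $a_4$ and $a_6$ are nilpotent, then $E^{\sm}=\Spec A[z]$, and the formal group law is a polynomial which gives the group law of $E^{\sm}$.

A form over $A$ is \emph{primitive} if it is non-zero modulo every prime ideal.

\begin{lem}\label{lem:ten}
Let $E=\{F=0\}\subset\PP^2_A$ be a cubic with geometrically integral fibers. A cubic form which vanishes on ten disjoint sections of $E^{\sm}$ is a multiple of $F$.
\end{lem}

\begin{proof}
It defines a section of a line bundle on $E$ of degree $-1$. This bundle has no sections on the fibers, hence none on $E$, by cohomology and base change.
\end{proof}

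\section{Elliptic modular surfaces over $\ZZ$}\label{sec:modular}

In the first two subsections, we fix a realization of $M_G$ over a ring $A$.

\subsection{A lemma of tangents}

For $i\neq j$, there are units $c_{ij},c_{ji}$ such that
\[
q_{ij}=c_{ij}\,p_i+c_{ji}\,p_j .
\]
The next lemma adapts Segre's product argument \cite{Segre}. Compare its scaled form in \cite{BL}, and its use in \cite{GM} for sets which meet all the chords of an arc.

\begin{lem}\label{lem:tangents}
There are unit multiples $\tau_i$ of the forms $L_{ii}$, unique up to a common unit, such that
\begin{equation}\label{eq:tangents}
c_{ij}\,\tau_i(p_j)+c_{ji}\,\tau_j(p_i)=0\qquad\text{for all } i\neq j.
\end{equation}
\end{lem}

\begin{proof}
Put $\tau_i=\bigl(\prod_{k\neq i}c_{ki}\bigr)L_{ii}$, and for $i\neq j$ consider the unit
\[
N_{ij}=\prod_{r\neq-i-j}L_{ij}(q_r)\Big/\prod_{k\neq i,j}L_{ij}(p_k).
\]
Since $L_{ji}=-L_{ij}$ and the numerator has one more factor than the denominator, $N_{ji}=-N_{ij}$. The vectors in the numerator are the $q_{ik}$ with $k\neq j$. One has $L_{ij}(q_{ik})=c_{ki}L_{ij}(p_k)$ for $k\neq i,j$, and $L_{ij}(q_{ii})=-L_{ii}(p_j)$. Therefore $N_{ij}=-\tau_i(p_j)/c_{ji}$, which gives \eqref{eq:tangents}. Uniqueness holds because both terms of \eqref{eq:tangents} are units.
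\end{proof}

We fix such forms $\tau_i$. If $H\subset G$ is a subgroup of order at least $4$, the vectors with indices in $H$ realize $M_H$, and the forms $(\tau_i)_{i\in H}$ can be used for that realization.

Let $F$ be a cubic form, with differential $dF_p$ at $p$. If $F(p_i)=F(p_j)=0$ with $i\neq j$, then
\begin{equation}\label{eq:chord}
F(\alpha p_i+\beta p_j)=\alpha\beta\bigl(\alpha\,dF_{p_i}(p_j)+\beta\,dF_{p_j}(p_i)\bigr).
\end{equation}
Put $\kappa_{ij}(F)=dF_{p_i}(p_j)/\tau_i(p_j)$. By \eqref{eq:tangents} and \eqref{eq:chord}, such a form $F$ satisfies
\begin{equation}\label{eq:edge}
F(q_{ij})=0\iff\kappa_{ij}(F)=\kappa_{ji}(F).
\end{equation}
By Euler's formula, $dF_{p_i}(p_i)=0$. Hence $dF_{p_i}=\tau_i$ as soon as $\kappa_{ij}(F)=1$ for two values of $j$.

\begin{defn}
A cubic form $F$ is \emph{adapted} to $S\subset G$ if $F(p_i)=0$ and $dF_{p_i}=\tau_i$ for all $i\in S$. The realization \emph{has a cubic} if some form adapted to $G$ vanishes at all the $q_r$.
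\end{defn}

By \eqref{eq:edge}, a form adapted to $S$ vanishes at $q_{ij}$ for all $i\neq j$ in $S$.

\begin{lem}\label{lem:triangle}
Let $i,j,k,l$ be distinct. A cubic form which vanishes together with its differential at $p_i,p_j,p_k$ is a multiple of $L_{ij}L_{jk}L_{ki}$. It is zero if it also vanishes at $p_l$. In particular, at most one form is adapted to a given set of four elements.
\end{lem}

\begin{proof}
In the coordinates $x_1,x_2,x_3$ given by the basis $p_i,p_j,p_k$, only the monomial $x_1x_2x_3$ can occur, and its value at $p_l$ is a unit.
\end{proof}

\subsection{Every realization of $M_n$ has a cubic}

For $a,b,c,s\in G$, write $a'=a+s$, $b'=b+s$, $c'=c+s$. We call $(a,b,c;s)$ a \emph{hexagon} if $a,b,c,a',b',c'$ are distinct, and a \emph{pinched hexagon} if $c=a'$ is the only equality among them. Its \emph{points} are
\[
p_a,\ p_b,\ p_c,\ p_{a'},\ p_{b'},\ p_{c'},\qquad q_{ab'}=q_{a'b},\quad q_{bc'}=q_{b'c},\quad q_{ca'}=q_{c'a}.
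\]
There are nine of them, or eight in the pinched case. They are zeros of both forms
\[
X=L_{ab'}L_{bc'}L_{ca'},\qquad Y=L_{a'b}L_{b'c}L_{c'a}.
\]
We need Chasles's theorem over $A$ in the following form.

\begin{lem}\label{lem:chasles}
A cubic form $F$ belongs to $AX+AY$ in each of the following cases:
\begin{enumerate}[i)]
\item $F$ vanishes at eight points of a hexagon;
\item $F$ vanishes at all the points of a pinched hexagon;
\item $F$ vanishes at all the points of a pinched hexagon other than $p_{c'}$, and $dF_{p_c}(q_{cc})=0$.
\end{enumerate}
\end{lem}

\begin{proof}
At each point, one factor of $X$ vanishes and the other two are units. Order these factors as $l_1,l_2,l_3$. In case i), we choose $l_3$ through the ninth point. In case ii), we take $l_3=L_{cc}$. In case iii), we take $l_1=L_{cc}$ and $l_3=L_{bc'}$.

On the line $l_1$, the form $F$ is a multiple of $Y$. Indeed, in cases i) and ii), $F$ vanishes at the three points on $l_1$, and each of them is cut out by one factor of $Y$. In case iii), $F(\alpha p_c+\beta q_{cc})$ is a multiple of $\alpha\beta^2$, and $Y(\alpha p_c+\beta q_{cc})$ is a unit multiple of $\alpha\beta^2$.

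Thus $F-\mu Y=l_1Q$ with $\mu\in A$ and $Q$ quadratic. The form $Q$ vanishes at the three disjoint points on $l_2$, so $Q=l_2l$ with $l$ linear. Finally, $l$ vanishes at two disjoint points on $l_3$, so it is a multiple of $l_3$.
\end{proof}

\begin{thm}\label{thm:cubic}
For $n\geq4$, every realization of $M_n$ over any ring has a cubic.
\end{thm}

\begin{proof}
We first construct a form adapted to $\{0,1,2,3\}$. The forms
\[
U=L_{02}L_{12}L_{13},\qquad V=L_{11}L_{22}L_{03}
\]
vanish at $p_0,\dots,p_3$ and at $q_{02}=q_{11}$, $q_{03}=q_{12}$, $q_{13}=q_{22}$. For $i=1,2$, one has $dU_{p_i}=0$, and $dV_{p_i}$ is a unit multiple of $\tau_i$. Moreover, $\kappa_{03}(V)=0$ and $\kappa_{03}(U)$ is a unit. So there is $F\in AU+AV$ with $dF_{p_1}=\tau_1$ and $\kappa_{03}(F)=1$.

We apply \eqref{eq:edge} to $F$. First $\kappa_{21}=\kappa_{12}=1$. Since $dF_{p_2}$ is a multiple of $\tau_2$, it equals $\tau_2$. Then
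\[
\kappa_{02}=\kappa_{20}=1,\qquad\kappa_{31}=\kappa_{13}=1,\qquad\kappa_{30}=\kappa_{03}=1.
\]
Hence $dF_{p_0}=\tau_0$ and $dF_{p_3}=\tau_3$, as required. Shifting all the indices, we obtain for every $a$ a form $F_a$ adapted to $\{a,a+1,a+2,a+3\}$.

Suppose that $n\geq5$. Then $(0,1,2;2)$ is a pinched hexagon, with points $p_0,\dots,p_4,q_{03},q_{23},q_{13}$. Lemma \ref{lem:chasles} iii) shows that $F_0(p_4)=0$, and Lemma \ref{lem:triangle} applied to $F_0-F_1$ gives $F_0=F_1$. In the same way, $F_a=F_{a+1}$ for all $a$.

So for every $n\geq4$, the form $F_0$ is adapted to $\ZZ/n\ZZ$. It vanishes at every $q_r$, because $-r$ is a sum of two distinct elements.
\end{proof}

The following criterion will be used several times.

\begin{lem}\label{lem:criterion}
Let $F$ be a primitive cubic form vanishing at all the $p_i$ and $q_r$. If $dF_{p_i}(q_{ii})=0$ for all $i$, then a unit multiple of $F$ is adapted to $G$. The condition on $dF$ is automatic if $n\geq5$ and $2G\neq0$.
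\end{lem}

\begin{proof}
The condition gives $dF_{p_i}=\kappa_i\tau_i$ with $\kappa_i\in A$. By \eqref{eq:edge}, all the $\kappa_i$ are equal. If they belonged to a prime ideal, $F$ would vanish modulo that ideal by Lemma \ref{lem:triangle}. So they are units.

For the last assertion, choose $s$ with $2s\neq0$, and $b\notin\{i-2s,i-s,i,i+s\}$. Then $(i-s,b,i;s)$ is a pinched hexagon, and $F\in AX+AY$ by Lemma \ref{lem:chasles} ii). Now $dY_{p_i}=0$, and $dX_{p_i}$ is a multiple of $L_{ii}$.
\end{proof}

\subsection{Arrangements of torsion points and the map $\Phi$}

Let $E$ be a Weierstrass curve over $A$, let $\theta:G\to E^{\sm}(A)$ be a homomorphism which is injective in every fiber, and let $x\in E^{\sm}(A)$. We denote by $\Phi(E,\theta,x)$ the image under $\iota_x$ of the labeled arrangement
\[
p_i=\theta(i),\qquad q_r=\theta(r)-x\qquad(i,r\in G).
\]

\begin{prop}\label{prop:realize}
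The arrangement $\Phi(E,\theta,x)$ realizes $M_G$ if and only if $2x\notin\theta(G)$.
\end{prop}

\begin{proof}
Take three points of the arrangement, $m$ of which are among the $q_r$, and let $g$ be the sum of their indices. By \eqref{eq:line}, they are cut out by a line if and only if $\theta(g)=(m-1)x$. Taking $m=1$ and $g=0$, we see that the required determinants vanish. If $2x\notin\theta(G)$, then also $\pm x\notin\theta(G)$. In every geometric fiber, the $2n$ points are then distinct and no other triple is collinear.

Conversely, every $g\in G$ is a sum of three distinct elements: there are $n^2$ ordered triples with sum $g$, and at most $3n<n^2$ of them have a repetition. So if $2x\in\theta(G)$ in some fiber, three of the $q_r$ are collinear there.
\end{proof}

Let $\cU_G(A)$ be the set of isomorphism classes of triples $(E,\theta,x)$ with $2x\notin\theta(G)$. The embedding $\iota_x$ is locally unique up to a projective transformation, so we get a map of functors $\Phi:\cU_G\to\cR_G$. For $G=\ZZ/n\ZZ$ and $t=\theta(1)$, it is the map of the introduction.

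\begin{rem}\label{rem:psi}
If $x=3p$, the translation by $p$ identifies $\Phi(E,t,x)$ with the arrangement $(p+it)_i\cup(-2p+rt)_r$ on the cubic embedded by $3(O)$. This is the construction $\psi$ of \cite{KR}, so $\psi=\Phi\circ[3]$. It is also observed in \cite[Section 4]{KR} that nodal and cuspidal cubics give realizations.
\end{rem}

\begin{prop}\label{prop:image}
For every ring $A$, the map $\Phi:\cU_G(A)\to\cR_G(A)$ is injective, and its image is the set of realizations which have a cubic. The curve defined by such a cubic has geometrically integral fibers, and it is smooth along the $p_i$ and the $q_r$.
\end{prop}

\begin{proof}
Consider a realization $\Phi(E,\theta,x)$. By \eqref{eq:line}, the line $L_{ii}$ cuts out $2(p_i)+(q_{ii})$, so it is tangent to $E$ at $p_i$. By Lemma \ref{lem:criterion}, the curve $\iota_x(E)$ is defined, locally on $\Spec A$, by a form adapted to $G$. This form is unique by Lemma \ref{lem:triangle}. Hence it exists globally, and the realization determines $E$. It also determines $O=p_0$, $\theta(i)=p_i$ and $x=-q_0$. This proves injectivity.

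Conversely, let $F$ be the cubic of a realization, and let $E=\{F=0\}$. As $F$ is primitive, $E$ is flat over $A$. Consider a geometric fiber. It is smooth at $p_i$, with tangent $L_{ii}$. By \eqref{eq:chord}, each chord $L_{ij}$ meets it transversally, exactly at $p_i,p_j,q_{ij}$. Suppose that the fiber contains a line $l$. Then $l$ contains one of $p_i,p_j,q_{ij}$, for all $i\neq j$.
\begin{itemize}
\item If $l$ contains no $p_i$, it contains the $n-1\geq3$ points $q_{0j}$ with $j\neq0$. This is impossible.
\item If $l$ contains $p_i$, then $l=L_{ii}$. So $q_{jk}=q_{ii}$ for all distinct $j,k\neq i$, which is impossible as $n\geq4$.
\end{itemize}
Thus the geometric fibers of $E$ are integral.

One has $F(\alpha p_i+\beta q_{ii})=\nu\alpha\beta^2$, and $\nu$ is a unit because no fiber contains a line. Together with \eqref{eq:chord}, this shows that all the $q_r$ lie in $E^{\sm}$, and that $L_{ij}$ cuts out the divisor $(p_i)+(p_j)+(q_{ij})$ for all $i,j$, equal or not. Take $O=p_0$ and $x=-q_0$. Then $E$ is embedded by $\iota_x$, and
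\[
p_i+p_j+q_{-i-j}+x=O\qquad\text{in }E^{\sm}(A),\text{ for all } i,j\in G.
\]
Comparing the pairs $(i,j)$ and $(i+j,0)$, we get $p_i+p_j=p_{i+j}$. So $\theta(i)=p_i$ is a homomorphism, injective in every fiber, and $q_r=\theta(r)-x$. Finally, $2x\notin\theta(G)$ by Proposition \ref{prop:realize}.
\end{proof}

\subsection{The isomorphism and the action of the operators}

To control the unlabeled operator, we must exclude accidental concurrences of chords.

\begin{lem}\label{lem:generic}
Let $(E,\theta)$ be defined over an algebraically closed field. Let $i_1,\dots,i_6\in G$ be distinct, with $i_1+i_2\neq i_5+i_6$. The chords $L_{i_1i_2},L_{i_3i_4},L_{i_5i_6}$ of $\Phi(E,\theta,x)$ are concurrent for only finitely many $x\in E^{\sm}$.
\end{lem}

\begin{proof}
The embeddings $\iota_x$ form an algebraic family over the irreducible curve $E^{\sm}$, and the chords are defined for all $x$. Concurrence is a closed condition, so it suffices to find one $x$ for which it fails. Take $x=-\theta(i_1+i_2+i_3)$. By \eqref{eq:line}, the first chord contains $p_{i_3}$ but not $p_{i_4}$, so the first two chords meet only at $p_{i_3}$. The third chord does not contain this point, since $i_5+i_6\neq i_1+i_2$.
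\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:cubic} and Proposition \ref{prop:image}, the map $\Phi$ is bijective on $A$-points for every ring $A$. So it is an isomorphism. Write $\Phi(E,t,x)=\cP_0\cup\cP_1$, with $\cP_0=(p_i)$ and $\cP_1=(q_r)$.

a) If $i\neq j$ and $i+j+r=0$, the line through $q_i$ and $q_j$ contains $rt+x$, by \eqref{eq:line}. So $\cP_2=\Psi^{\lab}(\cP_1)$ is defined and equals $(rt+x)_r$. The translation by $x$ sends $\cP_1\cup\cP_2$ to $(it)_i\cup(rt+2x)_r$. By \eqref{eq:line}, it transforms the embedding $\iota_x$ into $\iota_{-2x}$. Hence $\cP_1\cup\cP_2=\Phi(E,t,-2x)$, and we conclude by Proposition \ref{prop:realize}.

b) Let $\cV\subset\cU_n$ be the open set on which no triple of chords as in Lemma \ref{lem:generic} is concurrent. Two chords with a common index meet at some $p_i$, and two chords with the same sum of indices meet at some $q_r$. So on $\cV$, only the $p_i$ and the $q_r$ can lie on three or more chords. Each $p_i$ lies on $n-1$ chords. Each $q_r$ lies on $k$ chords if $n=2k+1$, and on $k-1$ or $k$ chords if $n=2k$. For $n\geq7$, the latter numbers are at least $3$ and less than $n-1$. Hence $\Psi(\cP_0)=\cP_1$ on $\cV$, and by a) also $\Psi(\cP_1)=\cP_2$ on $\cV\cap[-2]^{-1}(\cV)$.

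The map $[2]$ is non-constant on every geometric fiber $E^{\sm}$, since $2t\neq O$. By Lemma \ref{lem:generic}, the open set $\cV\cap[-2]^{-1}(\cV)$ is therefore dense in every fiber of $\cU_n\to\cY_n$. Finally, $[-2]$ has degree $4$ on an elliptic curve, and the generic fiber is elliptic in every characteristic, as we show in the next subsection.
\end{proof}

\subsection{The fibers of $\cR_n$ over $\ZZ$}\label{sub:fibers}

We first recall the Tate normal form, which is also valid for singular curves. Let $t\in E^{\sm}(A)$ be such that $t,2t,3t\neq O$ in every fiber. Locally, choose a Weierstrass equation with $t=(0,0)$. Then $a_3$ is a unit since $2t\neq O$, and a unique substitution $v\mapsto v+su$ gives $a_4=0$. Then $a_2$ is a unit since $3t\neq O$, and a unique scaling gives $a_2=a_3$. So such pairs $(E,t)$ are represented by $B=\Spec\ZZ[b^{\pm1},c]$, with universal curve
\[
v^2+(1-c)uv-bv=u^3-bu^2,\qquad t=(0,0).
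\]
The scheme $\cY_n$ is the locus $nt=O$ in the open subset of $B$ where $kt\neq O$ for $0<k<n$. As the zero section is a Cartier divisor, $\cY_n$ is locally defined by one equation $f$.

Let $\cY_n^\circ\subset\cY_n$ be the open set where $E$ is smooth. By duality of isogenies, $(E,t)\mapsto E'=E/\langle t\rangle$ identifies $\cY_n^\circ$ with the moduli scheme of elliptic curves $E'$ with a closed immersion of group schemes $\mu_n\hookrightarrow E'$. We use the following known result, which in characteristic dividing $n$ rests on Igusa's irreducibility theorem: \emph{for $n\geq4$, this moduli scheme is a smooth curve over $\ZZ$ with geometrically irreducible fibers.} See \cite[\S2.5]{Katz}, and also \cite[\S\S8.2, 9.3]{DI}.

\begin{prop}\label{prop:Y}
For $n\geq4$, the scheme $\cY_n$ is regular and flat over $\ZZ$, and its fibers are geometrically integral curves. It has a point at which $E$ is cuspidal if and only if $n$ is prime. That point is unique and lies in characteristic $n$. The morphism $\cY_n\to\Spec\ZZ$ is smooth at all other points, and it is smooth at the cuspidal point if and only if $n\in\{5,7\}$.
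\end{prop}

\begin{proof}
The fibers of $B$ are integral surfaces. The relation $nt=O$ holds identically on none of them, since there are points of infinite order on elliptic curves in every characteristic. So $\cY_n$ is flat over $\ZZ$, and its fibers have pure dimension one and no embedded points.

Over an algebraically closed field, there are only finitely many pairs $(E,t)$ in $\cY_n$ with $E$ singular. Indeed, either $t\in\GG_m$ is a primitive $n$-th root of unity, and the characteristic does not divide $n$; or $t\in\GG_a$, the characteristic equals $n$, and one can scale $t$ to $1$. Thus $\cY_n^\circ$ is dense in every fiber, and the fibers are geometrically integral.

Over $\ZZ[1/n]$, the scheme $E^{\sm}[n]$ is \'etale. Along a nilpotent thickening, one can lift a Weierstrass equation arbitrarily, and then $t$ lifts uniquely. So $\cY_n$ is smooth at the nodal points.

It remains to study the cuspidal point $y$, for $n=\ell\geq5$ prime. The cuspidal cubic over $\ZZ_{(\ell)}$, with $t=1\in\GG_a$, defines a local homomorphism $\cO_{B,y}\to\ZZ_{(\ell)}$ which sends $f$ to a generator of the ideal $(\ell)$. Hence $f\notin\mathfrak m_y^2$, and $\cY_n$ is regular at $y$.

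The fiber of $\cY_n$ is singular at $y$ if and only if $\ell t=O$ for every deformation of $(E,t)$ over $\FF_\ell[\e]/(\e^2)$. Such a deformation has an equation $v^2=u^3+a_4u+a_6$ with $a_4,a_6\in(\e)$, and $z(t)$ is a unit. In characteristic $\ell$, the series $[\ell](z)$ is a series in $z^\ell$. Its coefficient of $z^\ell$ is the Hasse invariant, a non-zero polynomial of weight $\ell-1$ in $a_4,a_6$. On the other hand, the weights show that only terms of degree $1$, $5$ or $7$ can survive modulo $(a_4,a_6)^2$. So if $\ell\geq11$, then $[\ell]=0$ on every such deformation, and the fiber is singular. If $\ell=5$, respectively $\ell=7$, then $[\ell](z)$ is a unit times $a_4z^5$, respectively $a_6z^7$, and the fiber is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The morphism $\cR_n\simeq\cU_n\to\cY_n$ is smooth. Its geometric fibers are complements of finite sets in the irreducible curves $E^{\sm}$. All the assertions therefore follow from Proposition \ref{prop:Y}.
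\end{proof}

\begin{rem}\label{rem:complex}
Over $\CC$, the smooth curve $\cY_n$ contains $Y_1(n)$ as a dense open subset, so it is open in $X_1(n)$. By the lifting argument above, every first order deformation of a nodal fiber occurs in the universal curve, so its total space is smooth. The universal curve is therefore the part of the relatively minimal surface $\Xi_1(n)$ lying over $\cY_n$. Conversely, $\Xi_1(n)$ is a Weierstrass curve near any irreducible fiber, and $t$ has order $n$ in that fiber because $E^{\sm}[n]$ is \'etale. So $\cY_n$ is exactly the locus of irreducible fibers. This gives the description of $\cR_{n/\CC}$ stated in the introduction.
\end{rem}

\section{Non-cyclic groups}\label{sec:noncyclic}

By Proposition \ref{prop:image}, the case $3G\neq0$ of Theorem \ref{thm:C} amounts to the following result.

\begin{thm}\label{thm:noncyclic}
If $3G\neq0$, every realization of $M_G$ over any ring has a cubic.
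\end{thm}

\subsection{Elements of order two}

\begin{lem}\label{lem:klein}
Every realization of $M_G$ with $G=(\ZZ/2\ZZ)^2$ has a cubic.
\end{lem}

\begin{proof}
Write $G=\{0,a,b,c\}$, and note that $q_{ii}=q_0$ for all $i$. Using the $p_i$ as a projective frame, one sees that suitable unit multiples $U,V,W$ of $L_{0a}L_{bc}$, $L_{0b}L_{ac}$, $L_{0c}L_{ab}$ have sum zero. Let $\partial$ be the derivative in the direction of the vector $q_0$, and put
\[
F=U\,\partial V-V\,\partial U=V\,\partial W-W\,\partial V=W\,\partial U-U\,\partial W.
\]
This form vanishes at the $p_i$, at the double points $q_a,q_b,q_c$ of $U,V,W$, and at $q_0$ by Euler's formula. Moreover,
\[
dF_{p_i}=dV_{p_i}(q_0)\,dU_{p_i}-dU_{p_i}(q_0)\,dV_{p_i}
\]
vanishes at $q_0$. It is a combination of two distinct chords with unit coefficients, so $F$ is primitive. We conclude by Lemma \ref{lem:criterion}.
\end{proof}

\begin{lem}\label{lem:eight}
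If $G$ contains $(\ZZ/2\ZZ)^3$, then $\cR_G$ is empty.
\end{lem}

\begin{proof}
It suffices to exclude a realization over a field for $G=(\ZZ/2\ZZ)^3$. Write $\tau_i=\lambda_i\det(p_i,q_0,\cdot)$ and $w_i=p_i/\lambda_i$. Equation \eqref{eq:tangents} becomes $c_{ij}\lambda_i=c_{ji}\lambda_j$, so $q_{ij}$ is proportional to $w_i+w_j$ for $i\neq j$.

Let $i,j,k,l$ be distinct with sum zero. The equalities $q_{ij}=q_{kl}$, $q_{ik}=q_{jl}$, $q_{il}=q_{jk}$ show that the linear relation between $w_i,w_j,w_k,w_l$ has equal coefficients, so $w_i+w_j=-(w_k+w_l)$. Applying this to three disjoint pairs with the same sum, we get $2(w_i+w_j)=0$. So the characteristic is $2$. But then $w_i+w_j$, $w_j+w_k$, $w_k+w_i$ have sum zero, and three of the $q_r$ are collinear (compare \cite[Proposition 4.3]{GM}). This is a contradiction.
\end{proof}

\subsection{Groups of exponent at least four}

Let $g\in G$ have order $m\geq4$, and put $H=\langle g\rangle$. The first part of the next lemma is the usual argument which puts a cyclic $3$-net on a cubic, see \cite{Yuz}.

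\begin{lem}\label{lem:net}
For every $d\notin H$, there is a primitive cubic form $F_d$ which vanishes at $p_i$ for $i\in H\cup(d+H)$ and at $q_r$ for $r\in-d+H$. It also vanishes at $q_{ij}$ whenever $i+j=k+l$ with $i,j,k,l\in H$ distinct.
\end{lem}

\begin{proof}
Put $P_\alpha=p_{\alpha g}$, $P'_\alpha=p_{d+\alpha g}$ and $Q_\alpha=q_{-d-\alpha g}$. For integers $\alpha,\beta$, let $S_{\alpha,\beta}$ be the hexagon $(\alpha g,(\alpha+1)g,(\alpha+2)g;\,d+(\beta-\alpha)g)$. Its points are
\[
P_\alpha,P_{\alpha+1},P_{\alpha+2},\qquad P'_\beta,P'_{\beta+1},P'_{\beta+2},\qquad Q_{\alpha+\beta+1},Q_{\alpha+\beta+2},Q_{\alpha+\beta+3}.
\]
Let $X,Y$ be the forms of $S_{0,0}$, and put $F_d=Y(Q_4)X-X(Q_4)Y$. Both coefficients are units as $m\geq4$, so $F_d$ is primitive.

Suppose that $F_d$ vanishes on $S_{\alpha,\beta}$ and at $Q_{\alpha+\beta+4}$, as it does for $\alpha=\beta=0$. By Lemma \ref{lem:chasles} i), it vanishes on $S_{\alpha+1,\beta}$ and $S_{\alpha,\beta+1}$, then on $S_{\alpha+1,\beta+1}$, and in particular at $Q_{\alpha+\beta+5}$. The first assertion follows by induction. For the second, apply Lemma \ref{lem:chasles} i) to the hexagon $(i,l,d;k-i)$.
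\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noncyclic}]
By Theorem \ref{thm:cubic} and Lemmas \ref{lem:klein} and \ref{lem:eight}, we may assume that $G$ is not cyclic, does not contain $(\ZZ/2\ZZ)^3$, and has exponent $m\geq4$. Choose $g$ of order $m$.

Suppose that $m\geq5$. Every element of $H$ is then the sum of each of two disjoint pairs in $H$. So each $F_d$ vanishes at the $2m\geq10$ points with indices in $H$. These points have a cubic $F$ by Theorem \ref{thm:cubic}. By Proposition \ref{prop:image} and Lemma \ref{lem:ten}, each $F_d$ is a unit multiple of $F$. So $F$ vanishes on the whole realization, and Lemma \ref{lem:criterion} applies.

If $m=4$, two groups remain. First let $G=H\oplus\langle d\rangle$ with $d$ of order $2$. By Lemma \ref{lem:net}, the form $F_d$ vanishes at all the points except possibly $q_0$ and $q_{2g}$. Lemma \ref{lem:chasles} i), applied to the hexagons $(g,d-g,0;d)$ and $(2g,d,g;d)$, shows that it vanishes at these two points as well. Again Lemma \ref{lem:criterion} applies.

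Finally let $G=(\ZZ/4\ZZ)^2$. It is the union of three subgroups isomorphic to $\ZZ/4\ZZ\times\ZZ/2\ZZ$, each of which gives a cubic. These three forms are adapted to the set $2G$, which has four elements. They coincide by Lemma \ref{lem:triangle}.
\end{proof}

\section{Groups of exponent three}\label{sec:three}

In this section $G=(\ZZ/3\ZZ)^e$ with $e\geq2$. By Proposition \ref{prop:image}, Propositions \ref{prop:three} and \ref{prop:counter} below complete the proof of Theorem \ref{thm:C}.

\subsection{Reduced rings, and rings in which $3$ is invertible}

We start from the classical symmetry of order three of the Pappus configuration, which exists over any ring.

\begin{lem}\label{lem:pappus}
Let $g\neq0$, and let $I\neq J$ be two cosets of $\langle g\rangle$. There is $\sigma\in\GL_3(A)$ which, up to units, sends $p_i$ to $p_{i+g}$ for $i\in I\cup J$, and $q_{ij}$ to $q_{i+g,j+g}$ for $i\in I$, $j\in J$.
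\end{lem}

\begin{proof}
Fix $i\in I$ and $j\in J$. For indices in $\ZZ/3\ZZ$, put $P_\alpha=p_{i+\alpha g}$, $P'_\beta=p_{j+\beta g}$ and $Q_k=q_{-i-j+kg}$. Take the $Q_k$ as a basis. A vector $y$ with unit coordinates is determined up to a unit by the ratios $\rho_k(y)=y_{k+1}/y_{k+2}$, whose product is $1$.

If $\alpha+\beta+k=0$, collinearity gives $\rho_k(P_\alpha)=\rho_k(P'_\beta)$. Denote this unit by $m_{\alpha,\beta}$. Every row and every column of the matrix $(m_{\alpha,\beta})$ has product $1$. Hence
\[
m_{\alpha+1,\beta+1}\,m_{\alpha+1,\beta-1}=m_{\alpha+1,\beta}^{-1}=m_{\alpha,\beta}\,m_{\alpha+2,\beta}.
\]
So $\lambda_k=m_{\alpha+1,\beta+1}/m_{\alpha,\beta}$ depends only on $k=-\alpha-\beta$, and $\lambda_0\lambda_1\lambda_2=1$. There is thus a monomial matrix $\sigma$ sending $Q_k$ to a multiple of $Q_{k+1}$, with $\rho_{k+1}(\sigma y)=\lambda_k\rho_k(y)$ for all $k$. It has the required properties.
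\end{proof}

\begin{lem}\label{lem:sigma}
Let $g,s$ be a basis of $G=(\ZZ/3\ZZ)^2$, and suppose that $A$ is reduced or that $3\in A^*$. There is $\sigma\in\GL_3(A)$ which, up to units, sends $p_i$ to $p_{i+g}$ for all $i\in G$.
\end{lem}

\begin{proof}
For $h\notin\langle g\rangle$ and $i\in G$, consider the unit
\[
f_h(i)=\frac{c_{i,i+g}\;L_{i+h,i+h+g}(p_i)}{c_{i+g,i}\;L_{i+h,i+h+g}(p_{i+g})}.
\]
It is a projective invariant of the points $p_i,p_{i+g},p_{i+h},p_{i+h+g},q_{i,i+g}$. Lemma \ref{lem:pappus} in the direction $h$ gives $f_h(i+h)=f_h(i)$. The quotient $f_h(i)/f_{h+g}(i)$ is a projective invariant of points $p_j$ with $j$ in two cosets of $\langle g\rangle$, so it is invariant under $i\mapsto i+g$. Therefore
\[
\gamma_h:=f_h(i+g)/f_h(i)=f_{h+g}(i+g)/f_{h+g}(i)
\]
is invariant under the translations of $i$ by $h$ and by $h+g$. So it does not depend on $i$, and $\gamma_h^3=1$. Put $\gamma=\gamma_s/\gamma_{-s}$.

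For $j\in\ZZ/3\ZZ$, let $I_j=js+\langle g\rangle$, and let $\sigma_j$ be given by Lemma \ref{lem:pappus} for $I_j$ and $I_{j+1}$. For $i\in I_j$, write $\sigma_jp_i=\nu_ip_{i+g}$ and $\sigma_{j-1}p_i=\nu'_ip_{i+g}$. The definition of $f_{\pm s}$ gives
\[
\gamma_s=C_i\,\frac{\nu_{i+g}}{\nu_i},\qquad\gamma_{-s}=C_i\,\frac{\nu'_{i+g}}{\nu'_i},\qquad\text{where } C_i=\frac{c_{i+g,i+2g}\;c_{i+g,i}}{c_{i+2g,i+g}\;c_{i,i+g}}.
\]
So in the basis $p_{js},p_{js+g},p_{js+2g}$, the map $D_j=\sigma_{j-1}^{-1}\sigma_j$ is a scalar multiple of $\mathrm{diag}(1,\gamma,\gamma^2)$. It follows that $D_j\sigma_{j-1}=\gamma\sigma_{j-1}D_j$, that is, $\sigma_j\sigma_{j-1}=\gamma\sigma_{j-1}\sigma_j$ for all $j$. These relations give
\[
D_0\sigma_0=\gamma\,\sigma_0D_0,\qquad D_0\sigma_1=\gamma^{-2}\sigma_1D_0=\gamma\,\sigma_1D_0 .
\]
Hence $D_0$ commutes with $D_1=\sigma_0^{-1}\sigma_1$.

If $\gamma\neq1$ in some residue field, then $D_0$ and $D_1$ each have three distinct eigenvalues there. So they have the same eigenlines, which is absurd because the points indexed by $I_0$ and $I_1$ are distinct. Thus $\gamma-1$ is nilpotent. If $A$ is reduced, then $\gamma=1$. If $3\in A^*$, then $1+\gamma+\gamma^2$ is a unit, and again $\gamma=1$. So the $D_j$ are scalars, and we can take $\sigma=\sigma_0$.
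\end{proof}

\begin{prop}\label{prop:three}
If $A$ is reduced or $3\in A^*$, every realization of $M_G$ over $A$ has a cubic.
\end{prop}

\begin{proof}
Suppose first that $e=2$. Take $\sigma$ as in Lemma \ref{lem:sigma}, with $\sigma p_i=\nu_ip_{i+g}$, and let $X,Y$ be the forms of the hexagon $(0,g,2g;s)$. For $i\neq j$, one has $L_{i+g,j+g}\circ\sigma=\frac{\det\sigma}{\nu_i\nu_j}L_{ij}$. So $\sigma$ multiplies $X$ and $Y$ by the same unit. The primitive form $F=Y(p_{2s})X-X(p_{2s})Y$ therefore vanishes at all nine $p_i$, and at three of the $q_r$.

Any three distinct points $q_{r_1},q_{r_2},q_{r_3}$ belong to a hexagon. Indeed, $G$ has four subgroups of order $3$, so one of them, say $\langle h\rangle$, contains none of the three differences of $r_1,r_2,r_3$. It then suffices to solve
\[
a+b+h=-r_1,\qquad b+c+h=-r_2,\qquad c+a+h=-r_3 .
\]
By Lemma \ref{lem:chasles} i), the form $F$ vanishes at all the $q_r$, and Lemma \ref{lem:criterion} applies.

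Now let $e\geq3$. Every subgroup of order $9$ gives a cubic. Let $g_1,g_2,g_3$ be independent, let $F_{jk}$ be the cubic of $\langle g_j,g_k\rangle$, and put $T_k=L_{0,g_k}L_{0,-g_k}L_{g_k,-g_k}$. By Lemma \ref{lem:triangle},
\[
F_{12}-F_{13}=\lambda_1T_1,\qquad F_{23}-F_{12}=\lambda_2T_2,\qquad F_{13}-F_{23}=\lambda_3T_3
\]
with $\lambda_k\in A$, so that $\sum\lambda_kT_k=0$. Restricting this relation to the line $L_{0,g_1}$, we find units $u_2,u_3$ such that $u_2\lambda_2L_{g_2,-g_2}+u_3\lambda_3L_{g_3,-g_3}$ vanishes at $p_0$ and $p_{g_1}$. This linear form also vanishes at $q_0$, so it is zero, and $\lambda_2=\lambda_3=0$. Hence two subgroups of order $9$ with non-trivial intersection have the same cubic. So all these subgroups have the same cubic, and they cover $G$.
\end{proof}

\subsection{A realization which lies on no cubic}

Let $e_j$, $h_j$ and $s_j$ denote the elementary symmetric polynomials, the complete symmetric polynomials and the power sums in $a,b,c$.

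\begin{lem}\label{lem:identity}
In characteristic $3$, if $a+b+c=1$, then
\[
(e_2-e_3)^3=h_{10}-h_8+h_5-h_4+s_{10}-s_7.
\]
\end{lem}

\begin{proof}
Both sequences $(h_j)$ and $(s_j)$ satisfy $y_j=y_{j-1}-e_2y_{j-2}+e_3y_{j-3}$. Modulo $3$, this gives
\begin{align*}
h_4&=1+e_2^2-e_3,\qquad h_5=1-e_2+e_2e_3,\qquad h_8=1-e_2-e_2^3+e_2^4+e_2e_3,\\
h_{10}&=1+e_2^2+e_2^3-e_2^5-e_3+e_2^3e_3+e_3^3,\\
s_7&=1-e_2-e_2^2-e_2^3+e_3+e_2^2e_3+e_3^2,\\
s_{10}&=1-e_2-e_2^2+e_2^3+e_2^4+e_2^5+e_3+e_2^2e_3-e_2^3e_3+e_3^2+e_3^3.
\end{align*}
The stated combination is $e_2^3-e_3^3$.
\end{proof}

\begin{prop}\label{prop:counter}
For every $e\geq2$, there is a realization of $M_G$ over $A=\overline{\FF}_3[\e]/(\e^3)$ on which no primitive cubic form vanishes.
\end{prop}

\begin{proof}
\emph{The curve.} Consider $E:v^2=u^3+\e u$ over $\FF_3[\e]$. In its formal group law, the coefficient of $\e^j$ is homogeneous of degree $4j+1$. We use Lazard's lemma \cite{Lazard}: if a commutative formal group law is additive in degrees less than $d$, and $d$ is a power of a prime $\ell$, then its term of degree $d$ is a multiple of $((a+b)^d-a^d-b^d)/\ell$. As $5$ is invertible, a substitution $z\mapsto z+\mu\e z^5$ removes the term of degree $5$. Modulo $\e^3$, the law then becomes
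\[
a\oplus b=a+b+\delta\,(a^2b+ab^2)^3,\qquad\delta=\lambda\e^2,\quad\lambda\in\FF_3 .
\]
Hence $a\oplus b\oplus c=e_1+\delta(e_1e_2-e_3)^3$, and $[3](z)=-\delta z^9$ up to terms of higher degree. The formal group of the elliptic curve $E$ over $\FF_3(\e)$ has height at most $2$, so $\lambda\neq0$.

Now view $E$ over $A$, so that $E^{\sm}=\Spec A[z]$ with the law $\oplus$. Embed $E$ by the divisor $2(0)+(1)$. Three points with $a\oplus b\oplus c=1$ are then collinear. Modulo $\e$, this is the cuspidal cubic $z\mapsto(1,z,z^3-z^2)$. So in suitable coordinates the embedding is
\[
z\mapsto R(z)=(1,U(z),V(z)),\qquad U\equiv z,\quad V\equiv z^3-z^2\pmod{\e}.
\]
We normalize the equation $F$ of $E$ so that $F(1,x_1,x_2)\equiv x_2-x_1^3+x_1^2$ modulo $\e$.

\emph{The realization.} Put $\xi(z)=z^{10}-z^7$ and $\eta(z)=z^{12}-z^{10}+z^7-z^6$, and define
\[
P(z)=R\bigl(z-\delta\,\xi(z)\bigr)-\bigl(0,0,\delta\,\eta(z)\bigr)\qquad(z\in\overline{\FF}_3).
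\]
Let $\Delta$ be the Vandermonde determinant of $a,b,c$. The determinant with rows $(1,z,z^{j+2})$, $z=a,b,c$, equals $\Delta h_j$. In particular,
\begin{equation}\label{eq:mod}
\det(R(a),R(b),R(c))\equiv\Delta\cdot(a+b+c-1)\pmod{\e}.
\end{equation}
Let $a,b,c\in\overline{\FF}_3$ be distinct with sum $1$. Since $\e\delta=0$, adding $\delta w$ to one of the arguments changes this determinant by $\delta\Delta w$. The determinant vanishes when $c$ is replaced by $c-\delta(e_2-e_3)^3$, so its value at $(a,b,c)$ is $\delta\Delta(e_2-e_3)^3$. By Lemma \ref{lem:identity},
\[
\det(P(a),P(b),P(c))=\delta\Delta\bigl((e_2-e_3)^3-(s_{10}-s_7)-(h_{10}-h_8+h_5-h_4)\bigr)=0.
\]
Identify $G$ with an additive subgroup of $\overline{\FF}_3$ which does not contain $1$, and put $p_i=P(i)$, $q_r=P(1+r)$. Three distinct parameters in $G\cup(1+G)$ have sum $1$ exactly when they correspond to a non-basis of $M_G$. All other determinants are units by \eqref{eq:mod}. So this is a realization of $M_G$.

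\emph{There is no cubic.} Suppose that a primitive cubic form $F'$ vanishes at these $2n\geq18$ points. Modulo $\e^2$, the points lie on $E^{\sm}$. By Lemma \ref{lem:ten}, we may rescale $F'$ so that $F'=F+\delta F_2$, with $F_2$ a cubic form over $\overline{\FF}_3$. Since $F(P(z))=-\delta\,\eta(z)$, we get
\[
\eta(z)=F_2(1,z,z^3-z^2)
\]
for at least $18$ values of $z$. This is impossible, because the left side has degree $12$ and the right side has degree at most $9$.
\end{proof}

\end{document}
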